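\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem{invariant}[lemma]{Invariant}
\newcommand{\Ot}{\tilde O}
\newcommand{\Prop}{\textnormal{\textsc{Propagate}}}

\title{A Short Proof of the $\Ot(m^{4/3})$ Bound for\\
Incremental SSSP in Sparse Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In incremental single-source shortest paths (SSSP), the $m$ edges of a weighted
digraph arrive one at a time, and approximate distances from a source must be
available after each arrival.

Kyng, Meierhans and Probst Gutenberg [SODA'22] solved this problem in
$\Ot(m^{4/3}\log W/\epsilon^2)$ expected time against an adaptive adversary.
Their proof tracks in detail how error moves along path segments. The faster
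algorithms found since then use interior point methods and dynamic minimum-ratio
cycle data structures.

We give a short proof that needs nothing beyond Dijkstra's algorithm. Each new
edge pays a small random \emph{toll}. This makes exact propagation affordable,
so there is no propagation error to track. The resulting bound,
$\Ot((m/\epsilon)^{4/3}\log W)$, is slightly better than the original one.
Deterministic tolls recover the $\Ot(m^{3/2})$ theorem of the same paper.
\end{abstract}

\section{Introduction}

Let $G$ be a digraph with $n$ vertices, a source $s$ and integer edge weights in
$[1,W]$, which grows by edge insertions to at most $m$ edges. Write $d(x)$ for
the current distance from $s$ to $x$. For $0<\epsilon\le1$, the
\emph{incremental $(1+\epsilon)$-approximate SSSP problem} is to maintain
estimates with
\[
 d(x)\le \hat d(x)<(1+\epsilon)\,d(x)
\]
for all reachable $x\ne s$, and to report on request an $s$--$x$ path
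$\pi_{s,x}$ of weight at most $\hat d(x)$. The source has estimate $0$, and
unreachable vertices have estimate $\infty$. The adversary is \emph{adaptive}:
it may choose each edge after seeing all estimates and paths reported so far.

\subsection{Prior Work}

In this subsection we suppress the dependence on $\epsilon$ and $W$.

\paragraph{Combinatorial Algorithms.}
The ES-tree \cite{ES81}, combined with weight rounding, takes total time
$\Ot(mn)$. Probst Gutenberg, Vassilevska Williams and Wein \cite{PVW20} obtained
$\Ot(n^2)$. Chechik and Zhang \cite{CZ21} obtained $\Ot(m^{5/3})$
deterministically and $\Ot(m\sqrt n+m^{7/5})$ with randomization. Kyng,
Meierhans and Probst Gutenberg \cite{KMP22} lowered these two bounds to
$\Ot(m^{3/2})$ and $\Ot(m^{4/3})$. Their main tool, propagation synchronization,
rescans recently changed vertices on a dyadic schedule. G\'orkiewicz and
Karczmarz \cite{GK25} developed a rank-based form of this tool for insertions at
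the source and applied it to all-pairs shortest paths.

\paragraph{Interior Point Methods.}
Liu \cite{Liu25} gave a deterministic $m^{1+o(1)}$ algorithm, and Cui, Li, Miao
and Wang \cite{CLMW26} improved its dependence on $\epsilon$. These algorithms
are asymptotically faster than ours. Both analyze a modified interior point
method, and both run it on the minimum-ratio cycle data structure of
\cite{CKLMP24}, which in turn builds on $\ell_1$ oblivious routing and fully
dynamic all-pairs shortest paths.

\subsection{Our Contribution}

We prove both theorems of \cite{KMP22} from scratch. The deterministic one
serves as a warm-up.

\begin{theorem}\label{thm:det}
Incremental $(1+\epsilon)$-approximate SSSP can be solved deterministically in
total time $\Ot(m^{3/2}\log W/\sqrt\epsilon)$, with $O(1)$ time per distance
query and $O(|\pi_{s,x}|)$ time per path query.
\end{theorem}

The randomized one is the main result. Its proof consists of
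Sections~\ref{sec:prelim} and~\ref{sec:rand} alone.

\begin{theorem}\label{thm:rand}
Incremental $(1+\epsilon)$-approximate SSSP can be solved against an adaptive
adversary in expected total time $\Ot((m/\epsilon)^{4/3}\log W)$, with $O(1)$
time per distance query and $O(|\pi_{s,x}|)$ time per path query. With
probability $1-O(1/n)$, every answer is correct.
\end{theorem}

The corresponding bounds in \cite{KMP22} are $\Ot(m^{3/2}\log W/\epsilon)$ and
$\Ot(m^{4/3}\log W/\epsilon^2)$.

\paragraph{What Becomes Simpler.}
The proof in \cite{KMP22} cuts a shortest path into segments at the new edges
and follows the slack of each segment backwards through the synchronization
schedule. It then counts tense vertices, identifies tense segments, and selects
a subsequence of segments along which a repair can travel, all relative to a
third, simulated data structure. We need none of these steps. One random toll
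per edge replaces synchronization (Lemma~\ref{lem:toll}), and one pigeonhole
argument on the uncut path replaces the segment analysis
(Lemma~\ref{lem:sample}).

\paragraph{What Is Borrowed.}
Distance scales and lazy ES-trees are standard. Our propagation routine is a
variant of the partial Dijkstra search of \cite{CZ21,KMP22}, and sampling ranges
of labels is due to \cite{CZ21}. From \cite{KMP22} we take the pair of public
and hidden structures, the potential argument of Lemma~\ref{lem:phases}, and the
dyadic schedule of the warm-up. The indices $i(a)$ in Lemma~\ref{lem:sample} are
a whole-path version of their potentially tense vertices. Exploiting a
memoryless perturbation is familiar from online learning \cite{KV05} and graph
decompositions \cite{MPX13}; see also \cite{DHP26}, where perturbed edge weights
yield low-stretch trees.

\section{Preliminaries}\label{sec:prelim}

We write $\omega$ for edge weights, and $\Ot$ hides factors polylogarithmic in
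$m$. We take $m\ge n\ge2$ and $W\ge2$, and arithmetic on $O(\log(mW))$-bit
numbers has unit cost. The graph starts empty, since initial edges can be
inserted one by one. We assume that $m$ is known. Otherwise we restart with the
guesses $n,2n,4n,\dots$; the running times and the $O(1/m)$ failure
probabilities proved below then form geometric series. We also assume
$1/\epsilon\le m$ and $\log_2W\le m$, as otherwise running Dijkstra's algorithm
after every insertion proves both theorems. Let $\deg(v)$ be one plus the
current number of edges at $v$, and let $\deg(S)=\sum_{v\in S}\deg(v)\le3m$.

\paragraph{Scales and Labelings.}
We run an independent structure for each \emph{scale} $L$, a power of two in
$[4,4nW]$. For a positive integer $B$ chosen later, put
\[
 \lambda=\lceil\log_2m\rceil,\qquad
 \rho=\lceil5(\lambda+3)/\epsilon\rceil,\qquad
 \delta=L/(\rho B).
\]
A \emph{labeling} is a map $q:V\to[0,L]$ with $q(s)=0$, in which every $v\ne s$
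with $q(v)<L$ has a \emph{parent edge} $(u,v)$ satisfying
$q(v)\ge q(u)+\omega(u,v)$. All labels other than $q(s)$ start at $L$, and labels
never increase. When the label of $v$ falls by $D$, we record a \emph{charge} of
$\deg(v)D/\delta$. The total charge of a labeling is thus at most
\begin{equation}\label{eq:charge}
 3mL/\delta=3m\rho B.
\end{equation}

\begin{observation}\label{obs:scales}
To answer queries as required, it suffices to maintain at every scale a labeling
in which each vertex $x$ has label at most $d(x)+(\lambda+3)B\delta$.
\end{observation}
\begin{proof}
Let $\hat d(x)$ be the least label of $x$ that lies below its scale $L$, or
$\infty$ if there is none. We store it and its scale in $O(1)$ time per label
change. Labels strictly decrease as we follow parents from $x$, so we reach $s$
by a path of weight at most $\hat d(x)$. If $0<d(x)<\infty$, take the scale with
$2d(x)<L\le4d(x)$. There the label of $x$ is at most
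$d(x)+\epsilon L/5<(1+\epsilon)d(x)<L$.
\end{proof}

\paragraph{Propagation.}
Each edge has a \emph{cost} $c(e)$, which is $\omega(e)$ plus a nonnegative
\emph{toll}. Each vertex is \emph{eager} or \emph{lazy}, and has the
\emph{threshold}
\[
 \theta(v)=\begin{cases}q(v)&\text{if $v$ is eager,}\\
 q(v)-\delta&\text{if $v$ is lazy.}\end{cases}
\]
An edge $(u,v)$ is \emph{violated} if $q(u)+c(u,v)<\theta(v)$. To \emph{relax}
it, we set $q(v)\gets q(u)+c(u,v)$, make $(u,v)$ the parent edge of $v$, make $v$
eager, and put $v$ in a priority queue keyed by $q$.

For an edge set $F$, the procedure $\Prop(F)$ first goes through $F$ and relaxes
each edge it finds violated. Then, until the queue is empty, it extracts a vertex
of least label and does the same for the out-edges of that vertex.

\begin{observation}\label{obs:prop}
If $F$ contains all violated edges, then no edge is violated after $\Prop(F)$.
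The call takes time $\Ot(1+|F|+\deg(U))$, where $U$ is the set of vertices whose
labels fall.
\end{observation}
\begin{proof}
Relaxations only lower thresholds. So an edge can become violated only when the
label of its tail falls, and then the tail is queued. As in Dijkstra's algorithm,
the extracted labels are nondecreasing, so no vertex is extracted twice.
\end{proof}

\section{Algorithms Overview}

\paragraph{Lazy and Eager Vertices.}
A lazy ES-tree ignores improvements of at most $\delta$. The charge
\eqref{eq:charge} pays for all its work, but it can lose $\delta$ on every edge
of a path. Eager vertices lose nothing, but an adversary can make them process
many tiny improvements.

\paragraph{Tolls.}
Suppose that a new edge improves an eager vertex $v$, however slightly. If the
edge were cheaper by $\delta$, it would improve $v$ by more than $\delta$, and
the charge would pay for scanning $v$. We therefore add a toll of $\Ot(\delta)$
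to each new edge. In the deterministic algorithm the toll is lowered later, and
the payment arrives then. In the randomized algorithm the toll is drawn so that
each value is, up to truncation, half as likely as the next larger one, and the
payment arrives in expectation. In both cases, $B$ tolled edges distort any path
by only $\Ot(B\delta)$.

\paragraph{Sampling.}
After every $B$ insertions the tolls must be cleared. With all vertices eager
this takes time $\Ot(m)$, which leads to the $m^{3/2}$ bound. To do better, we
make only a few random ranges of labels eager, an $\Ot(1/(\epsilon B))$ fraction
of the graph. On a path with large error, one of these ranges is likely to
collect an improvement of more than $\delta$ that persists to the end of the
path. The lazy vertices on the way accept it and turn eager.

\paragraph{Hiding the Sample.}
Queries are answered from a separate lazy ES-tree that does not depend on the
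current sample. When it falls far behind the hidden labels, we update it and
sample again. Each such update lowers many labels, so it happens rarely.

\section{A Deterministic Algorithm}

\subsection{Algorithm Description}

Let $B=2^k$ be the least power of two that is at least $\sqrt{\epsilon m}$, so
$0\le k\le\lambda$. We keep one labeling $q$ with all vertices eager. The
\emph{rank} of step $t$ is the largest $j\le k$ with $2^j\mid t$. In step $t$ we
insert the $t$-th edge, let $F_t$ consist of the $2^j$ most recent edges, set
their tolls to $(k-j)\delta$, and call $\Prop(F_t)$.

Whenever a toll is reassigned, it falls by at least $\delta$. Indeed, if $F_t$
meets $F_{t'}$ for a later step $t'$ of rank $j'$, then $t'-2^{j'}<t<t'$, so the
rank of $t$ is less than $j'$. In particular, parent edges always satisfy
$q(v)\ge q(u)+c(u,v)$. Since no edge is violated after a step, we then have
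\begin{equation}\label{eq:exact}
 q(x)=\min\{L,\ \text{least cost of an $s$--$x$ path}\}.
\end{equation}

\subsection{Runtime}

\begin{lemma}\label{lem:dettime}
One scale takes time $\Ot(m\rho B+m^2/B)=\Ot(m^{3/2}/\sqrt\epsilon)$.
\end{lemma}
\begin{proof}
Suppose $q(v)$ falls in a step $t$ of rank $j<k$. By \eqref{eq:exact}, a cheapest
path to $v$ now uses an edge of $F_t$. Step $t+2^j$ has rank greater than $j$, so
it lowers every toll in $F_t$. Hence $q(v)$ falls by a further $\delta$ or more
before the next step of rank $j$. It follows that $q(v)$ falls in at most
$1+L/\delta=1+\rho B$ steps of each rank $j<k$. There are at most $m/B$ steps of
rank $k$, and $\sum_t|F_t|\le(k+1)m$. Now apply Observation~\ref{obs:prop}.
\end{proof}

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
All tolls are zero after every $B$-th step. So fewer than $B$ edges carry a toll,
and \eqref{eq:exact} gives $q(x)\le d(x)+\lambda B\delta$. Apply
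Observation~\ref{obs:scales}, and sum Lemma~\ref{lem:dettime} over the
$O(\log(nW))$ scales.
\end{proof}

\section{A Randomized Algorithm}\label{sec:rand}

\subsection{Algorithm Description}

Let $B=\lceil(m/\epsilon)^{1/3}\rceil\le m$ and $R=\lceil12\rho\ln m\rceil$. We
keep a \emph{hidden} labeling $q$, on which $\Prop$ acts, and a \emph{public}
labeling $p$, which is used for queries. The public labeling is a lazy ES-tree.

\begin{invariant}\label{inv:lazy}
Every edge $(u,v)$ satisfies $p(v)\le p(u)+\omega(u,v)+\delta$.
\end{invariant}

To \emph{repair} $p$, we repeatedly take an edge $(u,v)$ that breaks the
invariant, set $p(v)\gets p(u)+\omega(u,v)$, and make it the parent edge of $v$.
Only a new edge and the out-edges of vertices whose labels have fallen need to
be checked. We group the vertices into the $B$ \emph{buckets}
\[
 \{v:(i-1)\rho\delta<p(v)\le i\rho\delta\},\qquad i=1,\dots,B.
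\]
The algorithm runs in phases, as follows.

\begin{description}
\item[Start.] Copy $p$ to $q$, including parents, and set all tolls to zero. Draw
$R$ buckets independently and uniformly, and let $S$ be their union. Make the
vertices of $S$ eager and all others lazy. Call $\Prop$ on the edges with head
in $S$.

\item[Insert $e$.] Repair $p$. Draw $X\in\{0,\dots,\lambda\}$ with
$\Pr[X\ge i]=2^{-i}$ for $0\le i\le\lambda$. Give $e$ the toll
$(\lambda-X)\delta$ and call $\Prop(\{e\})$.

\item[End.] After the start and after each insertion, raise an \emph{alarm} if
$p(x)-q(x)>B\delta$ for some $x$. The phase ends on an alarm or after its $B$-th
insertion. In that case, for every $v$ with $q(v)<p(v)$, copy the label and
parent of $v$ from $q$ to $p$. Then repair $p$ and start a new phase.
\end{description}

A phase may end without any insertion. Queries are answered only once we are in
a phase that has passed the test above.

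The pointwise minimum of two labelings, with the corresponding parents, is again
a labeling. As $p\le q$ before each start, $q$ never increases, even between
phases. By Invariant~\ref{inv:lazy}, no edge with a lazy head is violated at a
start. Hence Observation~\ref{obs:prop} applies to every call of $\Prop$.

Both the runtime and the correctness proof use the following fact: an
improvement travels along a path without loss if it beats the thresholds of the
lazy vertices.

\begin{lemma}\label{lem:path}
Let $q_0,\theta_0$ be the labels and thresholds just before a call of $\Prop$.
Let $q,\theta$ be those just after this call or a later call of the same phase.
For a path $u_0,\dots,u_l$ present at the later moment, let $y_i$ be $q_0(u_0)$
plus the cost of $u_0,\dots,u_i$. Suppose that $y_i<\theta_0(u_i)$ for every
$i\ge1$ such that $u_i$ was lazy at the earlier moment. Then $q(u_l)\le y_l$.
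\end{lemma}
\begin{proof}
We have $q(u_0)\le y_0$. If $q(u_{i-1})\le y_{i-1}$, then $\theta(u_i)\le y_i$,
because no edge is violated. If $u_i$ were still lazy, its threshold would be
unchanged and so would exceed $y_i$. Thus $u_i$ is eager and
$q(u_i)=\theta(u_i)\le y_i$.
\end{proof}

\subsection{Runtime}

\begin{lemma}\label{lem:toll}
Condition on everything up to the insertion of an edge $e$, but not on its toll.
Let $D$ be the amount by which $\Prop(\{e\})$ lowers the label of a given vertex
$v$. Then
\[
 \Pr[D>0]\le 2\,\mathbb E[D]/\delta+1/m.
\]
\end{lemma}
\begin{proof}
We may assume that $D>0$ for some value of $X$. Let $j$ be the least such value,
so that $\Pr[D>0]\le2^{-j}$. If $j=\lambda$, this is at most $1/m$.

Otherwise consider the run with $X=j$. Its first relaxation is that of $e$, and
each later one extends a label written by an earlier one. Tracing back from $v$
therefore gives a path $u_0,\dots,u_l=v$ that begins with $e$. Since thresholds
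only fall, it satisfies $y_i<\theta_0(u_i)$ for all $i\ge1$, in the notation of
Lemma~\ref{lem:path}. In any run with $X>j$, the values $y_1,\dots,y_l$ of this
same path are smaller by at least $\delta$. Lemma~\ref{lem:path} then gives
$q(v)<\theta_0(v)-\delta\le q_0(v)-\delta$. Hence
$\mathbb E[D]\ge\delta\Pr[X>j]=\delta\,2^{-j-1}$.
\end{proof}

\begin{lemma}\label{lem:phases}
Every execution has $O(m\rho/B)$ phases.
\end{lemma}
\begin{proof}
At most $m/B$ phases receive $B$ insertions, so it remains to count alarms. Call
$p(v)-q(v)$ the \emph{gap} of $v$. A vertex $v$ with positive gap has a parent
$u$ in $q$. Since $q(v)\ge q(u)+\omega(u,v)$, Invariant~\ref{inv:lazy} shows that
the gap of $u$ is at least the gap of $v$ minus $\delta$. At an alarm, $x$ and
its first $B-1$ ancestors are therefore distinct vertices with gaps exceeding
$B\delta,(B-1)\delta,\dots,\delta$. Ending the phase lowers $\sum_vp(v)$ by at
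least $B^2\delta/2$. This sum starts below $nL=n\rho B\delta$, so there are at
most $2n\rho/B$ alarms.
\end{proof}

\begin{lemma}\label{lem:time}
One scale takes expected time
$\Ot(m\rho B+(m\rho/B)^2)=\Ot((m/\epsilon)^{4/3})$.
\end{lemma}
\begin{proof}
We store buckets as doubly linked lists. We also list the labels, flags and tolls
modified in a phase, and visit only these when copying or resetting. The alarm is
tested only at vertices whose hidden label has just fallen. This bookkeeping is
dominated by the following three costs.
\begin{itemize}
\item \emph{Propagation after insertions.} Multiply the inequality of
Lemma~\ref{lem:toll} by $\deg(v)$ and sum over $v$. Given the past, the expected
time of a call is $\Ot(1)$ times one plus its expected charge. By
\eqref{eq:charge}, the expected total is $\Ot(m\rho B)$.

\item \emph{Starts.} If a label outside $S$ falls, it falls by more than
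$\delta$, so its charge pays for the scan. The remaining time is
$\Ot(R+\deg(S))$. Given the past, each vertex lies in $S$ with probability at
most $R/B$, so this is $\Ot(m\rho/B)$ in expectation. Multiply by the bound of
Lemma~\ref{lem:phases}.

\item \emph{Repairs.} Each decrease made by a repair exceeds $\delta$, so the
charge of $p$ pays for the resulting scan. We also check each new edge, and the
out-edges of vertices copied to $p$ at the end of a phase. The hidden label of a
copied vertex fell during that phase, so each of these out-edges was either
scanned by $\Prop$ or inserted during the phase.\qedhere
\end{itemize}
\end{proof}

\subsection{Correctness}

We first treat insertions that do not depend on the sample.

\begin{lemma}\label{lem:sample}
Fix the state before a start, a sequence of at most $B$ insertions with their
tolls, and a vertex $x$. Perform the start and these insertions without ending
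the phase. With probability at least $1-m^{-6}$ over $S$, we then have
$q(x)\le d(x)+(\lambda+2)B\delta$.
\end{lemma}
\begin{proof}
Assume $d(x)<\infty$, and let $s=v_0,\dots,v_l=x$ be a shortest path after the
insertions. Let $c_i$ be the cost of $v_0,\dots,v_i$, so that
$c_l\le d(x)+\lambda B\delta$. Let $h$ be the labeling copied from $p$ to $q$ at
the start, and put $g_i=h(v_i)-c_i$. For each integer $a\ge0$, let $i(a)$ be the
last index with $g_{i(a)}\le a\delta$. It exists because $g_0=0$. Define
\[
 Z_a=\{v_i:\ i>i(a)\text{ and }g_i\le(a+1)\delta\},\qquad 0\le a<2B.
\]
These sets do not depend on $S$.

\medskip\noindent\emph{It suffices that $S$ contains some $Z_a$.}
Apply Lemma~\ref{lem:path} to the path $v_{i(a)},\dots,v_l$, from the first call
of the phase. Its value at $v_i$ is
\[
 h(v_{i(a)})+c_i-c_{i(a)}=g_{i(a)}+c_i\le a\delta+c_i.
\]
If $i>i(a)$ and $v_i$ was lazy, then $v_i\notin Z_a$, so $g_i>(a+1)\delta$. This
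says that $a\delta+c_i<h(v_i)-\delta$, which was the threshold of $v_i$. The
lemma therefore gives $q(x)\le a\delta+c_l\le d(x)+(\lambda+2)B\delta$.

\medskip\noindent\emph{Many buckets contain some $Z_a$.}
We may assume that no $Z_a$ is empty. Let $v_i\in Z_a$ and $v_j\in Z_{a'}$ with
$a<a'$. Then $i\le i(a+1)\le i(a')<j$, so $c_i<c_j$. Also $g_i\le(a+1)\delta$ and
$g_j>a'\delta$. Thus
\begin{equation}\label{eq:apart}
 h(v_j)-h(v_i)>(a'-a-1)\delta\ge0.
\end{equation}
So the $h$-values of the $2B$ sets occupy disjoint intervals of $(0,L]$. Each of
the $B-1$ boundaries between buckets splits at most one set, which leaves more
than $B$ sets that each lie inside a bucket. A bucket has width $\rho\delta$, so
by \eqref{eq:apart} it contains at most $\rho+1\le2\rho$ sets. Hence at least
$B/(2\rho)$ of the $B$ buckets contain an entire $Z_a$. The probability that all
$R$ draws miss them is at most $(1-1/(2\rho))^R\le m^{-6}$.
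\end{proof}

It remains to observe that an adaptive adversary cannot react to the sample
before the phase is over.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Fix a scale and a phase number. Condition on all randomness except the sample of
this phase. This includes the coins of the adversary and of the other scales,
and the values $X$ for all insertions, which we may regard as drawn in advance.
The conditioning determines whether the phase starts, and in what state.

Until the phase ends, $p$ and its parents are updated from the inserted edges
alone, and no query reads $q$. By induction on $b$, all samples for which the
phase receives at least $b$ insertions therefore produce the same answers before
its $b$-th insertion, and hence the same first $b$ edges. So the phase always
executes a prefix of one fixed sequence of insertions. Apply
Lemma~\ref{lem:sample} to each prefix of this sequence and each vertex $x$.

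There are $O(m)$ scales, $O(m\rho/B)$ phases per scale, at most $B+1$ prefixes
and $n$ vertices. These make $O(m^3\rho)=O(m^5)$ events. By a union bound, with
probability $1-O(1/m)$ the inequality $q(x)\le d(x)+(\lambda+2)B\delta$ holds for
all scales and vertices whenever queries are answered. There is no alarm at such
a time, so
\[
 p(x)\le q(x)+B\delta\le d(x)+(\lambda+3)B\delta.
\]
Observation~\ref{obs:scales} now gives correctness and the query times. Summing
Lemma~\ref{lem:time} over the $O(\log(nW))$ scales gives the update time.
\end{proof}

\begin{thebibliography}{CKLMP24}

\bibitem[CKLMP24]{CKLMP24}
L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans and M.~Probst Gutenberg.
Almost-linear time algorithms for incremental graphs: cycle detection, SCCs,
$s$-$t$ shortest path, and minimum-cost flow. In \emph{STOC}, 2024.

\bibitem[CLMW26]{CLMW26}
B.~Cui, H.~Li, X.~Miao and H.~Wang.
Partially dynamic single-source shortest paths in almost-linear time.
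arXiv:2610.07468, 2026.

\bibitem[CZ21]{CZ21}
S.~Chechik and T.~Zhang.
Incremental single source shortest paths in sparse digraphs.
In \emph{SODA}, 2021.

\bibitem[DHP+26]{DHP26}
I.~Dorkofikis, B.~Haeupler, M.~Probst Gutenberg, A.~Roeyskoe, A.~Sulser and
G.~Z\"ocklein.
Low-stretch spanning trees via smoothed analysis of Dijkstra's algorithm.
arXiv:2609.35136, 2026.

\bibitem[ES81]{ES81}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem. \emph{J. ACM}, 28(1):1--4, 1981.

\bibitem[GK25]{GK25}
A.~G\'orkiewicz and A.~Karczmarz.
On incremental approximate shortest paths in directed graphs.
In \emph{ICALP}, 2025.

\bibitem[KMP22]{KMP22}
R.~Kyng, S.~Meierhans and M.~Probst Gutenberg.
Incremental SSSP for sparse digraphs beyond the hopset barrier.
In \emph{SODA}, 2022. arXiv:2110.11712.

\bibitem[KV05]{KV05}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{J. Comput. Syst. Sci.}, 71(3):291--307, 2005.

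\bibitem[Liu25]{Liu25}
Y.~P. Liu.
Incremental shortest paths in almost linear time via a modified interior point
method. arXiv:2506.19207, 2025.

\bibitem[MPX13]{MPX13}
G.~L. Miller, R.~Peng and S.~C. Xu.
Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

\bibitem[PVW20]{PVW20}
M.~Probst Gutenberg, V.~Vassilevska Williams and N.~Wein.
New algorithms and hardness for incremental single-source shortest paths in
directed graphs. In \emph{STOC}, 2020.

\end{thebibliography}
\end{document}
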